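\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{conjecture*}{Wiegold conjecture}

\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Ree}{{}^2\mathsf{G}_2}
\newcommand{\cL}{\mathcal{L}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Generating tuples of the small Ree groups]{A short proof of Wiegold's conjecture for $k$-tuples in the small Ree groups, $k\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Busch, Pengitore, Schillewaert and Van Maldeghem that, for $k\geq5$, any two generating $k$-tuples of a simple small Ree group are Nielsen equivalent.
\end{abstract}
\maketitle

\section{Introduction}

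This note contains a new proof of the following result of Busch, Pengitore, Schillewaert and Van Maldeghem \cite{BPSV}.

\begin{theorem*}
Let $G=\Ree(3^{2e+1})$ with $e\geq1$, and let $k\geq5$. Then the Wiegold conjecture holds for $k$-tuples of $G$, that is, the graph $\widetilde{X}_k(G)$ is connected.
\end{theorem*}

\subsection{The product replacement graph and the Wiegold conjecture}

For a finite group $G$, write $V_k(G)$ for the set of $k$-tuples that generate $G$. We call these tuples \emph{vectors}. A \emph{Nielsen move} swaps two entries, inverts an entry, or multiplies an entry on either side by another entry or its inverse. The moves are the edges of the \emph{extended product replacement graph} $\widetilde{X}_k(G)$ on $V_k(G)$, see \cite{Pak}. Two vectors are \emph{connected} if they lie in the same component. A vector is \emph{redundant} if it still generates $G$ after some entry is deleted.

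\begin{conjecture*}
If $G$ is a nonabelian finite simple group and $k\geq3$, then $\widetilde{X}_k(G)$ is connected.
\end{conjecture*}

Connectivity means that $\Aut(F_k)$ is transitive on the epimorphisms from the free group $F_k$ onto $G$. It is then transitive on their kernels, so $G$ has a single $T_k$-system.

The results that preceded \cite{BPSV} include the following.
\begin{itemize}
\item Gilman \cite{Gilman} settled $\PSL_2(p)$ for primes $p\geq5$ and all $k\geq3$.
\item Evans \cite{Evans} settled the simple groups $\PSL_2(2^m)$ and the Suzuki groups for all $k\geq3$.
\item Garion \cite{Garion} settled $\PSL_2(q)$ for odd $q$ and $k\geq4$.
\item Avni and Garion \cite{AG} proved connectivity for groups of Lie type when $k$ exceeds a large bound depending only on the rank.
\end{itemize}

\subsection{Proof outline}

The proof in \cite{BPSV} adapts the method of Evans. It produces a semisimple entry by calculating traces of $7\times7$ matrices, moves away from point and block stabilisers using the geometry of the Ree unital, and then repeatedly enlarges subfield subgroups. It also relies on the connectivity theorems for soluble groups and for $\PSL_2(q)$, and on a theorem about spread. Our proof uses only the four standard facts listed in Section~\ref{sec:generalities}, and has two steps.

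In Section~\ref{sec:local} we arrange that every maximal subgroup containing $K=\<x_1,x_2,x_3\>$ is a subfield subgroup. This works for any $x_1$ of order greater than $2$, semisimple or not, and takes at most three multiplications of entries, together with some reordering.

In Section~\ref{sec:redundant} we put $H=\<x_1,\ldots,x_{k-1}\>$. Since $K$ has trivial centraliser, it lies in at most one subfield subgroup for each subfield. These subgroups are too few to cover the coset $x_kH$. Hence $\<K,x_kh\>=G$ for some $h\in H$, and $x_4$ becomes superfluous. The group $\Ree(3)$ and its subgroups need no separate analysis.

Several ideas come from earlier work. The reduction to redundant vectors goes back to \cite{Gilman,Evans}. The plan of fixing a few entries that generate a sufficiently general subgroup, and then studying its overgroups, is that of \cite{AG}. Uniqueness statements for subfield overgroups occur in \cite{AG,Garion,BPSV}; ours is proved by a standard descent argument. Searching a coset for a generator by counting is in the spirit of Gasch\"utz's lemma \cite{Gaschutz}. The simplification comes from the bounds in Lemma~\ref{lem:few} and from Proposition~\ref{prop:coset}, which replaces the iteration of Evans.

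\section{The small Ree groups}

\subsection{Generalities}\label{sec:generalities}

Let $\psi$ be the exceptional endomorphism of the algebraic group $\mathsf{G}_2(\overline{\mathbb{F}}_3)$ whose square is the Frobenius map. For odd $a\geq1$, the fixed group of $\psi^a$ is $R_a=\Ree(3^a)$. It has order $r^3(r-1)(r^3+1)$, where $r=3^a$, and it is simple if $a>1$. If $a\mid b$, then $R_a\leq R_b$.

Fix $f=2e+1\geq3$, and put $q=3^f$ and $G=R_f$. Then $\psi$ restricts to an automorphism of $G$. For $a\mid f$, a \emph{subfield subgroup of degree $a$} is a $G$-conjugate of $R_a$; this includes $G$ itself. A \emph{torus} is the centraliser in $G$ of an element of prime order at least $5$.

For the facts below see Ward \cite{Ward}, Levchuk and Nuzhin \cite{LN}, and Kleidman \cite[Theorem C]{Kleidman}. A summary is given in \cite[Section 2]{Pierro}.

\begin{itemize}
\item[(F1)] $G$ acts $2$-transitively on a set of $q^3+1$ \emph{points}. The stabiliser $G_\alpha$ of a point has order $q^3(q-1)$ and a normal Sylow $3$-subgroup. The pointwise stabiliser of two points is cyclic. An element fixing three points has order at most $2$.
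\item[(F2)] $G$ has no element of order $4$.
\item[(F3)] The orders of the tori are $q-1$, $q+1$ and $q\pm\sqrt{3q}+1$. A torus of order $q+1$ is the direct product of a Klein four-group and a cyclic group of odd order. All other tori are cyclic.
\item[(F4)] The maximal subgroups of $G$ are:
\begin{itemize}
\item[(a)] the point stabilisers;
\item[(b)] the centralisers of involutions;
\item[(c)] the normalisers $N_G(T)$ of tori $T$ with $|T|\neq q-1$, and here $N_G(T)/T$ is cyclic of order $6$;
\item[(d)] the subfield subgroups of degree $f/p$, for primes $p\mid f$.
\end{itemize}
\end{itemize}

For $|T|=q+1$, the group in (c) is usually listed as the normaliser of a four-group. Since tori are abelian, each torus is the centraliser of every one of its elements of prime order at least $5$. Note also that $q\equiv3\pmod4$, so $4$ does not divide $|G_\alpha|$.

\subsection{Local subgroups}

We call the maximal subgroups of types (a), (b) and (c) \emph{local}. For a subgroup or a list of elements $X$, let $\cL(X)$ be the set of local maximal subgroups containing $X$.

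\begin{lem}\label{lem:local}
\leavevmode
\begin{itemize}
\item[(i)] A nontrivial $3$-subgroup of $G$ fixes exactly one point.
\item[(ii)] A subgroup $X\leq G$ satisfies $\cL(X)\neq\varnothing$ if, and only if, it normalises a nontrivial $3$-subgroup or a subgroup of prime order of $G$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The number of fixed points is congruent to $1$ modulo $3$, and is at most $2$ by (F1).

(ii) If $X$ normalises a nontrivial $3$-subgroup, then it fixes a point by (i). If it normalises a subgroup of order $2$, then it centralises an involution. If it normalises a subgroup of prime order at least $5$, then it normalises a torus $T$. In that case either $N_G(T)$ has type (c), or $T$ is cyclic of order $q-1$ and $X$ centralises its unique involution.

The converse is clear for types (a) and (b). For type (c), the elements of odd order in $T$ form a nontrivial cyclic group, so $T$ has a characteristic subgroup of prime order.
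\end{proof}

\begin{lem}\label{lem:few}
Let $x\in G$ have order greater than $2$.
\begin{itemize}
\item[(i)] If $3$ does not divide $|x|$, then $|\cL(x)|\leq4$.
\item[(ii)] If $3$ divides $|x|$, then $x$ fixes a unique point $\alpha$, and $|\cL(x,y)|\leq2$ for every $y\in G\setminus G_\alpha$.
\item[(iii)] If $x$ generates a torus of order $q+\sqrt{3q}+1$, then $x$ lies in a unique maximal subgroup of $G$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (F2), some power $c$ of $x$ has prime order at least $5$. Put $T=C_G(c)$. If $c$ lies in a subgroup $N_G(S)$ of type (c), then $c\in S$ because $|N_G(S):S|=6$, and so $S=T$. Thus $c$ lies in at most one subgroup of type (c).

The involutions that centralise $c$ are those of $T$. If $T$ is cyclic, there is at most one of them, and $c$ fixes at most two points. Otherwise there are three of them, and $c$ fixes no point, as its order divides $q+1$ and hence does not divide $q^3(q-1)$. In both cases $c$ lies in at most three subgroups of types (a) and (b).

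(ii) Let $u$ be a power of $x$ of order $3$, and let $\alpha$ be its unique fixed point. Then $C_G(u)\leq G_\alpha$, so $\alpha$ is the unique fixed point of $x$. Hence $L=\<x,y\>$ fixes no point and is nonabelian. The group $C_G(L)$ fixes $\alpha$ and $y\cdot\alpha$, so it is cyclic. Therefore $L$ lies in no subgroup of type (a) and in at most one of type (b).

Suppose that $L$ lies in a subgroup $N_G(T)$ of type (c). Then $D=[L,L]$ is a nontrivial subgroup of $T$, and we claim that it is characteristic in $T$. This is clear if $T$ is cyclic. Otherwise $T=V\times C$, with $V$ a four-group and $C$ cyclic of odd order. As $4$ does not divide $|G_\alpha|$, the element $u$ does not centralise $V$, so it permutes the three involutions of $V$ cyclically. Hence $D\cap V$ is $1$ or $V$, and $D=(D\cap V)\times(D\cap C)$ is characteristic, as claimed.

It follows that $N_G(T)\leq N_G(D)\neq G$, so $N_G(T)=N_G(D)$ by maximality. Thus $L$ lies in at most one subgroup of type (c).

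(iii) The number $m=|x|$ divides $q^2-q+1$, so it is coprime to $q(q-1)$. In particular, $x$ fixes no point and $T=\<x\>$ contains no involution. The proof of (i) then gives $\cL(x)=\{N_G(T)\}$. A proper subfield subgroup has order $r^3(r-1)(r^3+1)$, where $r^3\leq q$ and $r(r-1)$ divides $q(q-1)$. If it contained $x$, then $m$ would divide $r^3+1$, whereas $r^3+1\leq q+1<m$.
\end{proof}

Part (iii) is well known, see \cite{Weigel}.

\subsection{Subfield subgroups}

\begin{lem}\label{lem:subfield}
Let $K\leq G$ with $\cL(K)=\varnothing$.
\begin{itemize}
\item[(i)] For each $a\mid f$, at most one subfield subgroup of degree $a$ contains $K$.
\item[(ii)] Let $R$ be minimal among the subfield subgroups containing $K$. If $R$ has degree greater than $1$, then $K=R$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:local}(ii), $K$ centralises no element of prime order, so $C_G(K)=1$. Suppose that $K$ lies in two subfield subgroups of degree $a$. After conjugating, we may take these to be $R_a$ and $gR_ag^{-1}$ with $g\in G$. For every $x\in K$, the automorphism $\sigma=\psi^a$ fixes both $x$ and $g^{-1}xg$, whence
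\[
\sigma(g)^{-1}x\,\sigma(g)=g^{-1}xg.
\]
So $\sigma(g)g^{-1}\in C_G(K)=1$. This means that $g\in R_a$, and the two subgroups coincide.

(ii) We may assume that $R=R_a$ with $a\geq3$, so that (F4) and Lemma~\ref{lem:local} apply to $R$ as well as to $G$. If $K\neq R$, then $K$ lies in a maximal subgroup of $R$, which is not of type (d) by the minimality of $R$. By Lemma~\ref{lem:local}(ii) for $R$, the group $K$ normalises a nontrivial $3$-subgroup or a subgroup of prime order. The same lemma for $G$ gives $\cL(K)\neq\varnothing$, a contradiction.
\end{proof}

\section{Eliminating the local subgroups}\label{sec:local}

A single entry can always be moved out of two proper subgroups at once.

\begin{lem}\label{lem:two}
Let $(x_1,\ldots,x_k)\in V_k(G)$ and $1\leq j<k$. Let $\mathcal U$ be a set of at most two proper subgroups of $G$, each containing $x_1,\ldots,x_j$. Then the vector is connected to one with the same first $j$ entries whose entry in position $j+1$ lies in no member of $\mathcal U$.
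\end{lem}

\begin{proof}
We may assume that $\mathcal U=\{U,W\}$, possibly with $U=W$. Choose $x_m\notin U$ and $x_n\notin W$; necessarily $m,n>j$. If one of these lies outside $U\cup W$, move it to position $j+1$. Otherwise $x_m\in W\setminus U$ and $x_n\in U\setminus W$, so $m\neq n$ and $x_mx_n\notin U\cup W$. Replace $x_m$ by $x_mx_n$ and move it to position $j+1$.
\end{proof}

\begin{prop}\label{prop:triple}
For $k\geq3$, every vector in $V_k(G)$ is connected to a vector $(x_1,\ldots,x_k)$ with $\cL(x_1,x_2,x_3)=\varnothing$.
\end{prop}

\begin{proof}
If all entries and all products of two entries had order at most $2$, then $G$ would be abelian. So we may assume that $|x_1|>2$.

Next we apply Lemma~\ref{lem:two} with $j=1$. If $3$ divides $|x_1|$, we take $\mathcal U=\{G_\alpha\}$, where $\alpha$ is the fixed point of $x_1$. If not, we let $\mathcal U$ consist of two members of $\cL(x_1)$, or of all its members if there are fewer than two. In both cases Lemma~\ref{lem:few} shows that the new vector satisfies $|\cL(x_1,x_2)|\leq2$.

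Finally we apply Lemma~\ref{lem:two} with $j=2$ and $\mathcal U=\cL(x_1,x_2)$.
\end{proof}

\section{Connecting to a redundant vector}\label{sec:redundant}

Nielsen moves allow us to multiply an entry by any element of the subgroup generated by the other entries. In particular, if the other entries generate $G$, then the entry can be replaced by any element of $G$. The next proposition supplies the multiplier that we need.

\begin{prop}\label{prop:coset}
Let $K\leq H\leq G$ with $\cL(K)=\varnothing$, and let $y\in G$ satisfy $\<H,y\>=G$. Then $\<K,yh\>=G$ for some $h\in H$.
\end{prop}

\begin{proof}
Suppose not. Then $yH$ is covered by the maximal subgroups that contain $K$ and meet $yH$. These are all of type (d), and by Lemma~\ref{lem:subfield}(i) they have distinct degrees. So we can list them as $M_p$, $p\in\pi$, where $\pi$ is a nonempty set of prime divisors of $f$ and $M_p$ has degree $f/p$. No $M_p$ contains $H$, for it would then contain $y$ as well.

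Let $R$ be minimal among the subfield subgroups containing $H$, and let $a$ be its degree. We claim that every $p\in\pi$ divides $a$. Otherwise $a$ divides $f/p$, so $R$ lies in a subfield subgroup of degree $f/p$. That subgroup contains $K$, so it equals $M_p$ by Lemma~\ref{lem:subfield}(i). This gives $H\leq M_p$, a contradiction, and the claim follows.

Consequently $a>1$ and $|\pi|\leq a$. Since $\cL(H)=\varnothing$, Lemma~\ref{lem:subfield}(ii) gives $H=R$. So $H$ is simple, and $3^a$ divides its order.

Each set $M_p\cap yH$ is a left coset of the proper subgroup $M_p\cap H$ of $H$. As at most $a$ such sets cover $yH$, one of these subgroups has index at most $a$ in $H$. Being simple, $H$ then embeds in the symmetric group of degree $a$. This is impossible, because $3^a$ does not divide $a!$.
\end{proof}

The following statement is usually deduced from results on spread, via \cite[Lemma 2.8]{Evans}. For the Ree groups the usual argument can be carried out directly.

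\begin{prop}\label{prop:redundant}
For $k\geq3$, any two redundant vectors in $V_k(G)$ are connected.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:few}(iii), we can fix an element $s$ lying in a unique maximal subgroup $M$ of $G$. Then $\<s,g\>=G$ for every $g\notin M$. Fix also an element $t\notin M$.

Let $(x_1,\ldots,x_k)$ be redundant. After reordering, $x_2,\ldots,x_k$ generate $G$ and $x_3\notin M$. So we may replace $x_1$ by $s$. As $\<s,x_3\>=G$, we may next replace $x_2$ by $t$. As $\<s,t\>=G$, we may then replace all remaining entries by $1$. Thus every redundant vector is connected to $(s,t,1,\ldots,1)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $k\geq5$ and $(x_1,\ldots,x_k)\in V_k(G)$. By Proposition~\ref{prop:triple}, we may assume that $K=\<x_1,x_2,x_3\>$ satisfies $\cL(K)=\varnothing$. Proposition~\ref{prop:coset}, applied with $H=\<x_1,\ldots,x_{k-1}\>$ and $y=x_k$, gives $h\in H$ with
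\[
\<x_1,x_2,x_3,x_kh\>=G.
\]
Our vector is connected to $(x_1,\ldots,x_{k-1},x_kh)$, which is redundant: since $k\geq5$, the entry $x_4$ can be deleted. By Proposition~\ref{prop:redundant}, the graph $\widetilde{X}_k(G)$ is connected.
\end{proof}

\end{document}
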